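\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newcommand{\ee}{\varepsilon}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Neimark--Sacker theorem for piecewise-linear maps and the sausage-string structure of its Arnold tongues.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fixed point of a continuous, piecewise-linear map undergoes a centre bifurcation when a complex pair of its multipliers crosses the unit circle. Beyond the bifurcation, simulations often show an invariant circle whose Arnold tongues resemble strings of sausages. We prove this picture, in any number of dimensions, near centre bifurcations with an irrational rotation angle. One explicit coefficient $\eta$ decides the outcome. The bifurcation creates an attracting invariant circle if $|\eta|<1$, robust chaos if $\eta<-1$, and no nearby attractor if $\eta>1$. For $0<\eta<1$, and for planar maps with a zero determinant, the dynamics on the circle is exactly conjugate to a piecewise-linear circle map with two pieces. Every tongue is then a string of sausages, and the number of points of the stable solution that lie across the switching manifold increases by one from each sausage to the next.
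\end{abstract}

\section{Introduction}
\label{sec:intro}

Systems with switches, thresholds, or dry friction often give rise to maps that are continuous but only piecewise-smooth. When a fixed point of such a map meets a switching manifold it undergoes a {\em border-collision bifurcation} (BCB) \cite{DiBu08,NuYo92}. To leading order, and after rescaling, the dynamics on one side of the BCB obey
\begin{equation}
f(x)=\begin{cases} A_Lx+b, & x_1\le 0,\\ A_Rx+b, & x_1\ge 0,\end{cases}
\label{eq:f}
\end{equation}
where $x\in\mathbb{R}^n$, and the matrices $A_L$ and $A_R$ agree outside their first columns. For $n=2$ we write $\tau_J$ and $\delta_J$ for the trace and determinant of $A_J$. These are the parameters of the border-collision normal form.

For smooth maps, the Neimark--Sacker theorem describes what happens when a complex pair of multipliers crosses the unit circle \cite{Ku04}. It does not apply to \eqref{eq:f}, which is affine near its fixed point. Any new attractor must appear away from the fixed point and be held in place by excursions across the switching manifold. This transition is called a {\em centre bifurcation}. It was explored for $n=2$ by Simpson and Meiss \cite{SiMe08} and Sushko and Gardini \cite{SuGa08}, who observed attracting invariant circles, see also \cite{ZhMo06}. The Arnold tongues in these studies repeatedly pinch to zero width at {\em shrinking points}. This {\em sausage-string} structure was first found for piecewise-linear circle maps with two pieces \cite{YaHa87,CaGa96}. Recent work on pinching for circle maps includes \cite{Bo25,GlMa25}.

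Rigorous theory for this picture has covered special maps, or has taken part of the picture as a hypothesis. For $n=2$ and $\delta_L=0$, Szalai and Osinga \cite{SzOs08,SzOs09} constructed invariant polygons and studied their tongues. Simpson \cite{Si25,Si26} surveyed the same family and determined the configuration of its one-dimensional first return map, with the aim of explaining its attractors and bifurcation structures. These reductions need $A_L$ to have rank one. For general maps, the unfolding of a given shrinking point is known \cite{SiMe09}, and near it the dynamics is approximated by skew sawtooth circle maps \cite{Si18}. It is also known that periodic solutions on an invariant circle that meets the switching manifold twice cannot change their itinerary by a persistence-type BCB \cite{Si24}. We are not aware of an earlier proof that centre bifurcations create such circles, or that their tongues contain shrinking points, beyond the rank-one setting.

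The purpose of this paper is to prove these statements for all $n\ge2$. The results are given in \S\ref{sec:main}. Theorem \ref{th:NS} is a Neimark--Sacker theorem for \eqref{eq:f}. Theorem \ref{th:conj} shows that the reduction to a skew sawtooth map is exact. Theorem \ref{th:tongue} gives the full sequence of sausages in every tongue.

In \S\ref{sec:basic} we estimate a single iteration of $f$. Theorems \ref{th:NS} and \ref{th:conj} are proved in \S\ref{sec:arguments}. We first obtain the circle from a cone field, then show that it is convex, and then remove all but two of the kinks in its dynamics by a change of coordinates. Theorem \ref{th:tongue} is proved in \S\ref{sec:tongues}, and \S\ref{sec:conc} contains concluding remarks.

\section{Main results}
\label{sec:main}

Write $\Sigma$ for the switching manifold $x_1=0$. An {\em itinerary} of an orbit assigns $L$ to its points with $x_1<0$, $R$ to its points with $x_1>0$, and either symbol to its points on $\Sigma$.

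\subsection{The criticality coefficient}

Throughout, $A_R$ has simple eigenvalues $\lambda=\re^{\ee+\ri\phi}$ and $\bar\lambda$, where $\phi\in(0,\pi)$, and its other eigenvalues have modulus less than $1$. We assume that $X=(I-A_R)^{-1}b$ has $X_1>0$, so that $X$ is a fixed point of $f$. It loses stability at $\ee=0$. With $P_J(z)=\det(zI-A_J)$, define
\begin{equation}
c=\frac{2P_L(\lambda)}{\lambda P_R'(\lambda)},\qquad \eta=1-\RE c .
\label{eq:eta}
\end{equation}

\begin{lemma}
\label{le:coords}
If $\eta\ne1$, there are affine coordinates $(w,y)\in\mathbb{C}\times\mathbb{R}^{n-2}$, locally smooth in $f$, in which
\begin{equation}
f(w,y)=\big(\lambda(w-ch^+),\;By+vh^+\big),\qquad h=-\frac{x_1}{X_1}=\RE w+\nu\cdot y-1 .
\label{eq:nf}
\end{equation}
Here $h^+=\max(h,0)$, $v,\nu\in\mathbb{R}^{n-2}$, and $B$ has spectral radius less than $1$. If $n=2$ then $\eta=\delta_L/\delta_R$.
\end{lemma}

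\begin{proof}
Write $A_L=A_R+\xi e_1^{\sf T}$ and $A_Rq=\lambda q$ with $q\ne0$. If $q_1=0$ then $P_L(\lambda)=0$ and $\eta=1$. So we can scale $q$ to have $q_1=-X_1$. Write $x-X=\RE(wq)+y$, where $y$ lies in the invariant subspace of the other eigenvalues. Since $f(x)-X=A_R(x-X)-X_1\xi h^+$, we obtain \eqref{eq:nf} with $c$ and $v$ defined by $X_1\xi=\RE(\lambda cq)-v$. The function $P_L(z)/P_R(z)=1-e_1^{\sf T}(zI-A_R)^{-1}\xi$ has residue $\lambda c/2$ at $\lambda$, so this $c$ agrees with \eqref{eq:eta}. Finally, $w\mapsto w-c\RE w$ has determinant $\eta$.
\end{proof}

Now fix a map $f^0$ of the form \eqref{eq:f} with $\ee=0$, whose angle $\phi^0$ and coefficient $\eta^0$ satisfy
\[
\frac{\phi^0}{2\pi}\notin\mathbb{Q},\qquad \eta^0\ne\pm1 .
\]
Choose $\gamma\in(0,1)$ and a norm on $\mathbb{R}^{n-2}$ so that $|By|\le\gamma|y|$ and $|\nu\cdot y|\le|y|$ for all $f$ near $f^0$. Write $w=\re^{r+\ri\theta}$, and for $\alpha>0$ let
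\[
N=\big\{|r|\le\alpha^2,\ |y|\le\alpha^2\big\}.
\]
This is a thin tube around the ellipse $|w|=1$, $y=0$, which is tangent to $\Sigma$. Let $\Lambda$ be the union of all bi-infinite orbits of $f$ in $N$.

\subsection{The birth of an attractor}

\begin{theorem}
\label{th:NS}
Let $\alpha$ be sufficiently small, and then let $f$ be sufficiently close to $f^0$ with $\ee>0$.
\begin{enumerate}[label=\roman*),itemsep=0mm]
\item If $|\eta^0|<1$, then $\Lambda$ is an asymptotically stable invariant circle. It is the graph of a Lipschitz function of $\theta$, and $f|_\Lambda$ is an orientation-preserving homeomorphism.
\item If $\eta^0<-1$, then $\Lambda$ is non-empty and asymptotically stable. The Jacobian products along all itineraries of orbits in $\Lambda$ grow at a uniform exponential rate, so every orbit has a positive Lyapunov exponent.
\item If $\eta^0>1$, then every forward orbit leaves $N$.
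\end{enumerate}
For each such $f$, the conclusions also hold for any continuous map that is $C^1$ on each side of $\Sigma$ and whose pieces are sufficiently $C^1$-close on $N$ to those of $f$.
\end{theorem}

The last sentence accommodates the terms that are dropped in deriving \eqref{eq:f}, as these tend to zero after rescaling. Thus in case (i) a BCB whose leading-order part is $f$ creates an invariant circle, with size asymptotically proportional to the bifurcation parameter.

\subsection{An exact one-dimensional reduction}

The remaining results concern \eqref{eq:f} under the assumption
\begin{equation}
0<\eta^0<1,\qquad\text{or}\qquad n=2,\ \ 0\le\eta^0<1,\ \text{and}\ \delta_L\ge0 .
\tag{H}
\end{equation}
A {\em skew sawtooth homeomorphism} is a circle homeomorphism that is affine on two complementary arcs, with slopes $0<a_L<1<a_R$.

\begin{theorem}
\label{th:conj}
Assume {\rm (H)} in Theorem \ref{th:NS}. Then $\Lambda$ meets $\Sigma$ at exactly two points, and $f|_\Lambda$ is bi-Lipschitz conjugate to a skew sawtooth homeomorphism. The conjugacy takes the part of $\Lambda$ with $x_1<0$ to the arc with slope $a_L$.
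\end{theorem}

Let $\rho$ be the rotation number of $f|_\Lambda$. Following \cite{SiMe09}, let $\cF[\ell,m,p]$ be the word of length $p$ whose $j^{\rm th}$ symbol is $L$ if and only if $jm\bmod p<\ell$. An {\em $\cF[\ell,m,p]$-cycle} is a periodic solution with this itinerary.

\begin{corollary}
\label{co:cases}
Assume {\rm (H)}. If $\rho$ is irrational, then $f|_\Lambda$ is topologically conjugate to a rotation. If $\rho=\frac mp$ is irreducible, then exactly one of the following holds.
\begin{enumerate}[label=\alph*),itemsep=0mm]
\item $\Lambda$ contains exactly two periodic solutions: a saddle $\cF[\ell,m,p]$-cycle and an asymptotically stable $\cF[\ell+1,m,p]$-cycle, for some $\ell\ge1$. Neither meets $\Sigma$.
\item $\Lambda$ contains exactly one periodic solution, and this has one point on $\Sigma$.
\item $f^p$ is the identity on $\Lambda$. The two points of $\Lambda\cap\Sigma$ lie on one orbit, and $\Lambda$ is a polygon with its vertices in this orbit.
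\end{enumerate}
\end{corollary}

\subsection{Arnold tongues}

Consider a $C^1$ family of maps \eqref{eq:f} that is parametrised by $(\ee,\phi)$ and equals $f^0$ at $(0,\phi^0)$.

\begin{theorem}
\label{th:tongue}
Assume {\rm (H)}. There exist $\delta,\ee_{\max},C>0$ such that the following holds for every irreducible $\frac mp$ with $\big|\frac{2\pi m}p-\phi^0\big|\le\frac\delta2$. In the rectangle $0<\ee\le\ee_{\max}$, $|\phi-\phi^0|\le\delta$, we have $\rho=\frac mp$ if and only if
\[
\phi^-(\ee)\le\phi\le\phi^+(\ee),
\]
where $\phi^\pm$ are continuous and tend to $\frac{2\pi m}p$ as $\ee\to0$. Moreover, there exist $K\ge p/C$ and $0=\ee_1<\ee_2<\dots<\ee_K\le\ee_{\max}$ with the following properties.
\begin{enumerate}[label=\roman*),itemsep=0mm]
\item The tongue has zero width at $\ee_2,\ldots,\ee_K$, and at no other $\ee>0$. Case (c) occurs at these shrinking points.
\item If $\ee_\ell<\ee<\ee_{\ell+1}$, or $\ell=K$ and $\ee>\ee_K$, then case (a) occurs with this value of $\ell$ for $\phi^-(\ee)<\phi<\phi^+(\ee)$. Case (b) occurs for $\phi=\phi^\pm(\ee)$.
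\end{enumerate}
\end{theorem}

\subsection{Examples}

For the two-dimensional normal form, fix $\tau_L$ and $\delta_L$, and let $\tau_R=2\re^\ee\cos(\phi)$ and $\delta_R=\re^{2\ee}$. Here $\eta^0=\delta_L$. So for every $\tau_L$ there is an invariant circle if $|\delta_L|<1$, sausage strings if $0\le\delta_L<1$, and robust chaos if $\delta_L<-1$. These conclusions hold just above the line $\delta_R=1$, along an open subset of $|\tau_R|<2$ whose complement is countable. The family of \cite{Si26} is the case $\delta_L=0$. If $\delta_L>1$, then Theorem \ref{th:NS} applied to $f^{-1}$ gives a repelling circle for small $\ee<0$, so the bifurcation is subcritical.

In higher dimensions, neither the determinant nor the stability of $A_L$ decides the outcome. Let $n=3$, let $A_R$ have eigenvalues $\frac12$ and $\re^{\pm\ri\phi^0}$ with $\cos(\phi^0)=0.9$, and let $A_L$ have eigenvalues $0$, $\lambda_1$, and $\lambda_2$, as for a grazing-sliding bifurcation. Then \eqref{eq:eta} gives $\eta^0=\frac{20}7\big(\frac12-\lambda_1\big)\big(\frac12-\lambda_2\big)$. The choices $(\lambda_1,\lambda_2)=(0,0)$, $(0.9,-0.9)$, and $(-0.5,-0.5)$ give $\eta^0=\frac57$, $-\frac85$, and $\frac{20}7$. These realise the three cases of Theorem \ref{th:NS}.

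\section{Basic estimates}
\label{sec:basic}

Let $\beta=\frac15\min\big(1,\big|1-|\eta^0|\big|\big)$. We choose, in this order, a large number $M$, a small number $\alpha$, and a small neighbourhood of $f^0$. Constants written $C_0$ depend only on $f^0$. Constants written $C$, and those implied by $O(\cdot)$, may also depend on $M$, but not on $\alpha$ or $f$. We write $\cE$ for any quantity of modulus at most $C_0/M+C\alpha$. Primes on $r,\theta,y$, and on the components and norms of vectors, denote images under one iteration.

\subsection{Points}

On $N$ we have $h\le3\alpha^2$, and $h\ge0$ implies $|\theta|\le3\alpha$. So by \eqref{eq:nf},
\begin{equation}
r'=r+\ee-\big(1-\eta+O(\alpha)\big)h^+,\qquad \theta'=\theta+\phi+O(h^+),\qquad y'=By+vh^+ .
\label{eq:step}
\end{equation}
Visits to $h>0$ are far apart in time, so the $y$-variables have time to decay between them. We record this with a weight.

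\begin{lemma}
There is a continuous function $\omega(\theta)\in[1/M,M]$, independent of $\alpha$ and $f$, such that on $N$
\begin{equation}
\gamma\,\omega(\theta')\le\omega(\theta),\qquad\text{and}\qquad \omega(\theta)=M,\ \ \omega(\theta')=1/M\ \text{ if }|\theta|\le4\alpha .
\label{eq:omega}
\end{equation}
\end{lemma}

\begin{proof}
Take an integer $Q>2\ln(M)/\ln(1/\gamma)$. Let $\iota$ be a continuous function from the circle to $[0,1]$ that equals $1$ near $0$, and whose translates by $j\phi^0$, $0\le j\le Q$, have disjoint supports. Set
\[
\ln\omega(\theta)=\ln(M)\Big(1-2\sum_{j=1}^Q\Big(1-\frac{j-1}Q\Big)\iota(\theta-j\phi^0)\Big).
\]
Then $\omega=M$ near $0$, $\omega=1/M$ near $\phi^0$, and $\gamma\omega(\theta+\phi^0)<\omega(\theta)$ for all $\theta$. Now use \eqref{eq:step} and uniform continuity.
\end{proof}

\subsection{Displacements}

We write vectors as $\Delta=(t,u,z)$ in $(\theta,r,y)$-coordinates. The Jacobian of the right piece of $f$ is $D_R\Delta=(t,u,Bz)$. The Jacobian $D_L$ of the left piece is given by
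\begin{equation}
u'+\ri t'=\frac{w(u+\ri t)-c\,dh(\Delta)}{w-ch},\qquad z'=Bz+v\,dh(\Delta),
\label{eq:DL}
\end{equation}
where $dh(\Delta)=\RE\big(w(u+\ri t)\big)+\nu\cdot z$.

By a {\em displacement} at $x\in N$ we mean one of two things. The first is a tangent vector. In this case we set $s=1$ if it is mapped by $D_L$ (allowed when $h\ge0$), and $s=0$ if it is mapped by $D_R$ (allowed when $h\le0$). The second is the coordinate difference $\tilde x-x$, where $\tilde x\in N$ and $|t|\le\alpha$. In this case its image is $f(\tilde x)-f(x)$, and $s$ is the fraction of the coordinate segment from $x$ to $\tilde x$ on which $h>0$. By \eqref{eq:DL}, integrated along the segment if necessary,
\begin{equation}
\Delta'=(t,u,Bz)+s\,(u+\nu\cdot z)\,k+O(\alpha s|\Delta|),\qquad k=(-\IM c,\ \eta-1,\ v).
\label{eq:disp}
\end{equation}
If $s>0$ then $|\theta|\le4\alpha$ at $x$. Also $h^+(x)\le C\alpha^2s$, because $h$ varies at rate $O(\alpha^2)$ along any segment that starts in $h>0$. So by \eqref{eq:step} there is a constant $\zeta\in(0,1]$ such that
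\begin{equation}
\left|\frac{\zeta(r'-r)}{\alpha^2}-\chi\right|\le\beta s,\qquad\text{where }\chi=\frac{\zeta\ee}{\alpha^2}>0 .
\label{eq:chi}
\end{equation}

\section{Main arguments}
\label{sec:arguments}

In \S\ref{sub:trap}--\S\ref{sub:NS} we prove Theorem \ref{th:NS}. The use of cone fields is classical \cite{HiPu77}. The difficulty here is that there is no normal hyperbolicity at $\ee=0$ from which to perturb, as all radial contraction comes from rare visits to $h>0$. In \S\ref{sub:convex}--\S\ref{sub:conj} we prove Theorem \ref{th:conj}.

\subsection{A trapping region}
\label{sub:trap}

Write $N(d)=\{|r|\le d\alpha^2,\ |y|\le d\alpha^2\}$.

\begin{lemma}
\label{le:trap}
Suppose $\eta^0<1$. There exist $d\in(0,1)$ and $T=T(f)$ such that forward orbits from $N(d)$ remain in $N(\frac12)$, and every orbit segment of $T$ steps in $N$ ends in $N(\frac d2)$.
\end{lemma}

\begin{proof}
Let $U=r+\omega(\theta)|y|$. By \eqref{eq:step} and \eqref{eq:omega}, $U'\le U+\ee-\beta h^+$ on $N$, and
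\begin{equation}
U'\le U+\ee-\beta\big(h^++(M+1)|y|\big)\qquad\text{if }|\theta|\le4\alpha .
\label{eq:U}
\end{equation}
Let $a\le\alpha^2$ be a fixed multiple of $\alpha^2$. Since $\phi^0/2\pi$ is irrational, there is $T_0$ such that, for $\phi$ near $\phi^0$, any $T_0$ consecutive iterates of the rotation by $\phi$ come within $\sqrt a/2$ of $0$. We may assume $\ee T_0\le\beta a/10$.

Consider $T_0$ steps in $N$. Since $U=O(\alpha^2)$, the sum of $h^+$ over these steps is $O(\alpha^2)$. So $\theta$ stays within $O(\alpha^2)$ of a rigid rotation, and at some step $\theta^2\le a$. At this step $h\ge r-|y|-0.6a$, so $h+(M+1)|y|\ge U-0.6a$. By \eqref{eq:U}, if $U\ge a$ throughout, then $U$ decreases by at least $0.3\beta a$ over the $T_0$ steps. Hence, while an orbit is iterated from points of $N$, $U$ falls to $a$ or below in a bounded time, and from then on $U\le2a$.

Suppose $U\le2a$ and $h>0$. Then $r\ge-2|y|$, so $(M-2)|y|\le2a$. Thus $r$, $y$, and $h$ are $O(a)$, and the next point has $|r|,|y|\le Ca$. While $h\le0$, the value $|y|$ does not increase, and $r\le U$ increases by $\ee$ per step. So these bounds persist, and $h\le0$ cannot hold for more than $2\alpha^2/\ee+1$ consecutive steps. The first claim follows by taking $a=(M+1)d\alpha^2$ with $d$ small. The second follows by taking $a=d\alpha^2/(2C)$.
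\end{proof}

\subsection{Invariant cones}

For a displacement at $x$, define its vertical size
\[
V=\re^{-\zeta r/\alpha^2}\big(|u|+\omega(\theta)|z|\big),
\]
where $r$ and $\theta$ are the coordinates of $x$. The exponential factor spreads the contraction over all iterations.

\begin{lemma}
\label{le:cone}
Suppose $|\eta^0|<1$. Then
\begin{equation}
V'\le\re^{-\chi}\big((1-\beta s)V+C\alpha s|t|\big),\qquad |t'-t|\le s\big(C_0V+C\alpha|t|\big).
\label{eq:V}
\end{equation}
Moreover, with $\kappa$ a suitable constant multiple of $\alpha$, we have the following.
\begin{enumerate}[label=\roman*),itemsep=0mm]
\item If $V\le\kappa|t|$, then $V'\le\re^{-\chi}\kappa|t'|$ and $t'=(1+O(\alpha s))t$.
\item If $V\ge\kappa|t|$, then $V'\le\re^{-\chi}V$.
\item The difference of any two points of $N$ has $V<\kappa\alpha/4$.
\end{enumerate}
\end{lemma}

We call $V\le\kappa|t|$ {\em the cone}.

\begin{proof}
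Let $W=|u|+\omega(\theta)|z|$. If $s=0$ then $W'\le W$ by \eqref{eq:omega}. If $s>0$, then \eqref{eq:omega} and \eqref{eq:disp} give
\[
W'\le\big(1-s(1-|\eta|)+sC_0/M\big)|u|+C_0|z|+O(\alpha s|\Delta|)\le(1-2\beta s)W+C\alpha s|t|,
\]
because $W=|u|+M|z|$. With \eqref{eq:chi} this gives the first bound in \eqref{eq:V}. The second is immediate from \eqref{eq:disp}.

Take $\kappa/\alpha$ large enough that (iii) holds and $C\alpha\le\beta\kappa/2$ in \eqref{eq:V}. Then $V'\le\re^{-\chi}(1-\beta s/2)\max(V,\kappa|t|)$, which gives (ii). In the cone, $|t'-t|=O(\alpha s|t|)\le\beta s|t|/2$, which gives (i).
\end{proof}

\begin{lemma}
\label{le:chaos}
Suppose $\eta^0<-1$, and for tangent vectors let $Y=\re^{\zeta r/\alpha^2}|u|$. There is a constant $C_1$ such that, if $|t|\le C_1Y$ and $\omega(\theta)|z|\le Y$, then
\[
Y'\ge\re^\chi Y,\qquad |t'|\le\re^{-\chi}C_1Y',\qquad\omega(\theta')|z'|\le\re^{-\chi}Y' .
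\]
\end{lemma}

\begin{proof}
If $s=0$ then $Y'=\re^\chi Y$, and the claims follow from \eqref{eq:omega}. If $s=1$ then $|z|\le Y/M$, so $|u'|=(|\eta|+\cE)|u|\ge(1+3\beta)|u|$. Thus $Y'\ge\re^\chi(1+\beta)Y$ by \eqref{eq:chi}. Also $|t'|\le|t|+C_0Y$ and $\omega(\theta')|z'|\le C_0Y/M$. Take $C_1=C_0/\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:NS}}
\label{sub:NS}

If $\eta^0>1$, then $r'\ge r+\ee$ on $N$ by \eqref{eq:step}. This proves (iii).

Suppose $\eta^0<1$, and let $N^+$ be the set of points whose forward orbits remain in $N$. This set is compact and forward invariant, and $\Lambda=\bigcap_jf^j(N^+)$. By Lemma \ref{le:trap}, $\Lambda$ lies in the interior of $N(d)\subset N^+$. So $\Lambda$ is asymptotically stable. Each image of the circle $r=0$, $y=0$ winds once around $N$. So by compactness $\Lambda$ contains a point with every value of $\theta$. Part (ii) now follows from Lemma \ref{le:chaos}.

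Suppose $|\eta^0|<1$. Take two points of $\Lambda$ with $|t|\le\alpha$, and follow their orbits backwards in $N$. At each step $t$ changes by $O(\alpha^2)$. If $|t|$ ever reaches $\alpha/2$, then the first time it does so the pair is in the cone, by Lemma \ref{le:cone}(iii). It is then in the cone at time $0$, by Lemma \ref{le:cone}(i). Otherwise $|t|<\alpha/2$ at all past times. If the pair were outside the cone at time $0$, it would be outside at all past times, and Lemma \ref{le:cone}(ii) would give $V=0$ at time $0$, which is a contradiction. So $V\le\kappa|t|$ in every case, and $\Lambda$ is a Lipschitz graph. The induced circle map $g:\theta\mapsto\theta'$ has degree one. Its local difference quotients lie in $[\frac12,2]$, so it is a bi-Lipschitz homeomorphism. This proves (i).

Finally, fix $f$ and consider a perturbation as in the theorem. By compactness, orbits from $N(d)$ still remain in $N$ for $T$ steps, and segments of $T$ steps in $N$ still end in the interior of $N(d)$. This is all that we used from Lemma \ref{le:trap}. The image of a displacement changes by a small multiple of $|\Delta|$, and the weights change by a factor close to $1$. So the cone estimates in Lemmas \ref{le:cone} and \ref{le:chaos} persist with $\chi/2$ in place of $\chi$, and with $t'/t\in[\frac12,2]$ in Lemma \ref{le:cone}(i). In case (iii), $r'\ge r+\ee/2$. So the above arguments apply unchanged. \qed

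\subsection{Convexity}
\label{sub:convex}

From now on we assume (H). We parametrise curves by $\theta$, and write $\tau$ for the tangent vector and $\tau^\pm$ for its one-sided limits. Notice that every forward orbit in $\Lambda$ visits $h>0$ infinitely often, as otherwise $r\to\infty$.

\begin{lemma}
\label{le:convex}
The tangent vector of $\Lambda$ has bounded variation. There exist $\theta_1<\theta_2$ in $[-3\alpha,3\alpha]$ such that, on $\Lambda$, $h>0$ for $\theta\in(\theta_1,\theta_2)$ and $h<0$ for $\theta\notin[\theta_1,\theta_2]$. Also $dh(\tau^+)>0$ at $\theta_1$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be a regular polygon inscribed in $|w|=1$, $y=0$, with enough sides that it lies in $N(d)$ and its tangents lie in the cone. Each $\Gamma_j=f^j(\Gamma_0)$ is a polygon with tangents in the cone, so $\tau=(1,O(\alpha),O(\alpha))$. These polygons are graphs over $\theta$ that converge uniformly to $\Lambda$.

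At any point of $\Gamma_j$, consider the jump $Z=\tau^+-\tau^-=(0,u,z)$. Call it {\em convex} if $\omega(\theta)|z|\le-u$. Sums of convex jumps are convex. All jumps of $\Gamma_0$ are convex, and we show by induction that the same is true for every $\Gamma_j$. We use the identity
\begin{equation}
\frac{\Delta_1}{t_1}-\frac{\Delta_2}{t_2}=\frac1{t_1}\Big(\Delta_1-\Delta_2-(t_1-t_2)\frac{\Delta_2}{t_2}\Big)
\label{eq:normalise}
\end{equation}
to rescale image vectors to have $t=1$.

If both tangents are mapped by $D_R$, convexity is preserved by \eqref{eq:omega}. Suppose both are mapped by $D_L$. Then $|z|\le|u|/M$, so by \eqref{eq:disp} and \eqref{eq:normalise} the new jump has $u'=(\eta+\cE)u$ and $\omega(\theta')|z'|=\cE|u|$. This is convex if $\eta^0>0$. If instead $n=2$, convexity is preserved because $\det(A_L)\ge0$.

Now suppose the two tangents are mapped by different Jacobians. Then the point lies on $\Sigma$, where $D_L-D_R=(k+O(\alpha))\,dh$. Either $\tau^+$ is mapped by $D_L$ and $dh(\tau^+)\ge0$, or $\tau^-$ is mapped by $D_L$ and $dh(\tau^-)\le0$. In both cases, by \eqref{eq:normalise}, the new jump is $D_RZ$ plus a non-negative multiple of $(0,\eta-1,v)+O(\alpha)$. The latter is convex because $\omega(\theta')=1/M$. This completes the induction.

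Along a straight edge, $r_{\theta\theta}=1+r_\theta^2$ and $y_{\theta\theta}=2r_\theta y_\theta$. Since $r_\theta$ is periodic, the values $-u\ge0$ at the vertices sum to $\int(1+r_\theta^2)\,d\theta\le4\pi$. Also $|z|\le M|u|$. So the variation of $\tau$ on $\Gamma_j$ is bounded independently of $j$, and this bound passes to $\Lambda$.

For $|\theta|\le4\alpha$ we can parametrise $\Gamma_j$ by $\IM w$, and $h$ is piecewise-linear in this parameter. At a vertex, the change in its slope is $u+\nu\cdot z+O(\alpha|u|)\le0$. So $h$ is a concave function of $\IM w$ on this part of $\Gamma_j$, and hence on this part of $\Lambda$. On $\Lambda$, $h$ is somewhere positive, and is negative for $|\theta|>3\alpha$. The remaining claims follow.
\end{proof}

\subsection{Stable directions}

Let $\partial_\theta=(1,0,0)$ and $\partial_r=(0,1,0)$, and put $\sigma=-\IM c/(1-\eta)$.

\begin{lemma}
\label{le:psi}
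Let $x_0,x_1,\ldots$ be an orbit in $\Lambda$ with a given itinerary, and let $D_j$ and $s_j$ be the corresponding Jacobians and values of $s$. For a suitable $C_0$, there are unique linear forms $\psi_j$ at $x_j$ with
\[
\psi_j(\partial_\theta)=1,\qquad|\psi_j(0,u,z)|\le C_0V,\qquad\psi_{j+1}D_j=\pi_j\psi_j\ \text{ for some }\pi_j>0 .
\]
They satisfy $\pi_j=1+O(\alpha s_j)$ and $\psi_j(\partial_r)=\sigma+\cE$. On the kernel of $\psi_j$ we have $V'\le\re^{-\chi}V$.
\end{lemma}

\begin{proof}
For a form $\psi$, let $\|\psi\|$ be the supremum of $|\psi(0,u,z)|/V$. Consider the map $\psi\mapsto\psi D_j/\psi(D_j\partial_\theta)$ on forms with $\psi(\partial_\theta)=1$ and $\|\psi\|\le2C_0/\beta$, where $C_0$ is the constant in \eqref{eq:V}. By \eqref{eq:V}, the numerator has norm at most $(1-\beta s_j/2)2C_0/\beta$, and the denominator is $1+O(\alpha s_j)$. So this set of forms is preserved. Again by \eqref{eq:V}, differences of such forms are multiplied in norm by at most $\re^{-\chi}(1-\beta s_j+O(\alpha s_j))\le\re^{-\chi}$. Existence and uniqueness follow by pulling back from time $j\to\infty$.

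In the cone, $\psi_j(\Delta)=(1+O(\alpha))t$. So non-zero vectors in the kernel lie outside the cone, and Lemma \ref{le:cone}(ii) applies. Finally, $\psi_j(\partial_r)=\psi_{j+1}(\partial_r)$ if $s_j=0$. If $s_j=1$, then \eqref{eq:disp} and $\omega(\theta')=1/M$ give $\psi_j(\partial_r)-\sigma=\eta\,(\psi_{j+1}(\partial_r)-\sigma)+\cE$. This occurs infinitely often, so $\psi_j(\partial_r)-\sigma=\cE$.
\end{proof}

For $x\in\Lambda$, let $\psi_x$ be the form $\psi_0$ obtained by using the symbol $R$ on $\Sigma$. It is a Borel function of $x$, being a uniform limit of Borel functions.

The next lemma will show that the two slopes in Theorem \ref{th:conj} are different. Let $x_0\in\Lambda$ be the point with $\theta=\theta_1$. In $(w,y)$-coordinates, $A_L-A_R=\hat k\,dh$, where $\hat k=(-\lambda c,v)$.

\begin{lemma}
\label{le:sign}
$\psi_{f(x_0)}(\hat k)<0$.
\end{lemma}

\begin{proof}
Let $x_j=f^j(x_0)$, and let $w_0$ be the $w$-coordinate of $x_0$. For $\xi\in\mathbb{R}$, write $[\xi,z]$ for the vector with $u+\ri t=-\xi c/w_0$ and last component $z$. Call it {\em admissible} if $\omega(\theta)|z|\le\xi$. At $x_1$ we have $\hat k=[1,v]$, which is admissible. The matrix $D_R$ maps $[\xi,z]$ to $[\xi,Bz]$, so preserves admissibility.

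Now let $[\xi,z]$ be admissible at a point $x_j$ with $h>0$, and put $\Theta=\theta-\theta_1\in(0,6\alpha]$. Since the tangents of $\Lambda$ lie in the cone, $q=w/w_0=1+\ri\Theta+O(\alpha\Theta)$ and $h=O(\alpha\Theta)$. By \eqref{eq:DL},
\begin{align*}
u'+\ri t'&=-\frac c{w_0}\cdot\frac{\xi+q^{-1}\big(\nu\cdot z-\xi\RE(cq)\big)}{1-ch/w}\\
&=-\frac c{w_0}\Big(\eta\xi+\nu\cdot z+\xi\Theta(\ri\bar c+\cE)\Big),
\end{align*}
where we used $q^{-1}\RE(cq)=\RE c-\ri\Theta\bar c+O(\alpha\Theta)$ and $|z|\le\xi/M$. Therefore
\[
D_L[\xi,z]=[\xi',z']+R_j,\qquad\xi'=\eta\xi+\nu\cdot z,\qquad R_j=-\xi\Theta\big((|c|^2,0,0)+(\cE,\cE,0)\big).
\]
The vector $[\xi',z']$ is admissible. Indeed, if $\eta^0>0$ then $\xi'=(\eta+\cE)\xi$ and $|z'|\le C_0\xi$, while if $n=2$ then $\xi'=\eta\xi\ge0$. Also $\xi'\le(1-\beta)\xi$. Since $|c|\ge1-\eta$, we have $\psi_{x_{j+1}}(R_j)\le0$, with strict inequality if $\xi>0$.

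Start from $Z_1=\hat k$. We obtain admissible vectors $Z_j$ with $D_jZ_j=Z_{j+1}+R_j$, where $R_j=0$ when $h\le0$. By Lemma \ref{le:psi},
\[
\psi_{x_1}(\hat k)=\frac{\psi_{x_{j+1}}(Z_{j+1})}{\pi_1\cdots\pi_j}+\sum_{i=1}^j\frac{\psi_{x_{i+1}}(R_i)}{\pi_1\cdots\pi_i}.
\]
The first term tends to zero, because each visit to $h>0$ multiplies $\xi$ by at most $1-\beta$ and has $\pi_i=1+O(\alpha)$. All terms in the sum are non-positive, and the term for the first visit is negative.
\end{proof}

\subsection{Proof of Theorem \ref{th:conj}}
\label{sub:conj}

The circle map $g$ may have a dense set of kinks. For piecewise-linear circle maps, it is standard to slide finitely many kinks along their orbits by a change of coordinates, see for example \cite{Li04}. Here we slide all kinks at once, using $\psi$ to measure the corners of $\Lambda$.

We now regard $\tau$ as a vector in $\mathbb{R}^n$ and $\psi_x$ as a form on $\mathbb{R}^n$. Let $G=\ln(dg/d\theta)$. By Lemma \ref{le:convex}, $G$ has bounded variation, and
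\begin{equation}
A_J\tau=\re^G\,\tau\circ g
\label{eq:chain}
\end{equation}
holds for one-sided limits, with $J=L$ on $(\theta_1,\theta_2)$ and $J=R$ on the other arc. Let $d\tau^{\rm c}$ be the non-atomic part of the measure $d\tau$. Define a finite signed measure on the circle by
\[
\mathfrak n=\frac{\psi(d\tau^{\rm c})}{\psi(\tau)}+\sum_\theta\ln\Big(\frac{\psi(\tau^+)}{\psi(\tau^-)}\Big)\,\delta_\theta ,
\]
where $\delta_\theta$ is a unit point mass. Write $g^*\mathfrak n$ for the measure $E\mapsto\mathfrak n(g(E))$.

On each open arc, $A_J$ is constant and $\psi_{f(x)}A_J$ is a positive multiple of $\psi_x$. The non-atomic part of the derivative of \eqref{eq:chain} is
\[
A_J\,d\tau^{\rm c}=\re^G(\tau\circ g)\,dG^{\rm c}+\re^G\,g^*d\tau^{\rm c}.
\]
By applying $\psi_{f(x)}$ and dividing by $\psi_{f(x)}(A_J\tau)$, we see that $\mathfrak n$ and $dG+g^*\mathfrak n$ have the same non-atomic part. By applying $\psi_{f(x)}$ to the two one-sided versions of \eqref{eq:chain} and taking logarithms, we see that they have the same atoms, except at $\theta_1$ and $\theta_2$. Hence
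\begin{equation}
dG+g^*\mathfrak n-\mathfrak n=J_1\delta_{\theta_1}+J_2\delta_{\theta_2},\qquad
J_1=\ln\Big(\frac{\psi_{f(x_0)}(A_L\tau^+)}{\psi_{f(x_0)}(A_R\tau^+)}\Big),
\label{eq:cohom}
\end{equation}
for some $J_2$, where $\tau^+$ is evaluated at $\theta_1$. The left-hand side has total mass zero, so $J_2=-J_1$. Since $(A_L-A_R)\tau^+=dh(\tau^+)\hat k$, Lemmas \ref{le:convex} and \ref{le:sign} give $J_1<0$.

Let $\mathfrak m$ be a $g$-invariant probability measure, so $g^*\mathfrak m=\mathfrak m$. The measure $\mathfrak n-\mathfrak n(\mathbb S^1)\,\mathfrak m$ has total mass zero. So it equals $d\Phi$ for a function $\Phi$ of bounded variation on the circle. By \eqref{eq:cohom}, $G+\Phi\circ g-\Phi$ is almost everywhere equal to a constant $\ln(a_L)$ on $(\theta_1,\theta_2)$, and to a constant $\ln(a_R)$ on the other arc, with $\ln(a_L/a_R)=J_1<0$.

The coordinate $H(\theta)=\int_{\theta_1}^\theta\re^\Phi$ is bi-Lipschitz, and $d(H\circ g)=a_J\,dH$ on each arc. So $H\circ g\circ H^{-1}$ is affine on the two arcs with slopes $a_L<a_R$. Its mean slope is $1$, so $a_L<1<a_R$. \qed

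\section{Periodic solutions and Arnold tongues}
\label{sec:tongues}

\subsection{Proof of Corollary \ref{co:cases}}

For irrational $\rho$ we use Denjoy's theorem, which holds for piecewise-linear circle homeomorphisms \cite[Chapter VI]{He79}.

Let $\rho=\frac mp$, and work in the coordinate $H$. If $x,f(x),\ldots,f^{p-1}(x)$ avoid $\Sigma$, let $\ell(x)$ be the number of these points with $h>0$. The slope of the $p^{\rm th}$ iterate at $x$ is $a_L^{\ell(x)}a_R^{p-\ell(x)}$. Take a periodic solution $P$, and an arc $I$ between adjacent points of $P$. The first $p$ iterates of $I$ tile the circle, so each of $\theta_1$ and $\theta_2$ has at most one preimage in the interior of $I$ under these iterates. The function $\ell$ increases by one at the first preimage and decreases by one at the second. The $p^{\rm th}$ iterate fixes the endpoints of $I$, and there are three possibilities.

If $\ell$ changes twice on $I$, then $P$ avoids $\Sigma$. The two outer slopes are equal, and lie on the opposite side of $1$ from the middle slope. So there is exactly one interior fixed point, and it lies inside the middle piece. This is case (a), and the solution with the larger value of $\ell$ has slope less than $1$. If $\ell$ changes once, then $P$ has one point on $\Sigma$ and there is no interior fixed point. This is case (b). If $\ell$ is constant, then $f^p$ is the identity on $\Lambda$. Here $\theta_1$ and $\theta_2$ either both belong to $P$ or have the same preimage, so they lie on one orbit. This is case (c).

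The points of a periodic solution are ordered as for the rotation by $\frac mp$, and those with $h>0$ are consecutive. This gives the stated itineraries. For an itinerary $\cX$ of a periodic solution, let $A_\cX$ be the corresponding product of the matrices $A_L$ and $A_R$. By Lemma \ref{le:psi}, $A_\cX$ preserves and contracts the kernel of $\psi_0$. So at most one of its eigenvalues, counting multiplicity, has modulus at least $1$. By \eqref{eq:chain}, the eigenvalue along $\Lambda$ is the slope found above. This gives the stability claims in (a). In case (c), each arc between adjacent points of the orbit of $\theta_1$ is fixed pointwise by an affine map for which $1$ is a simple eigenvalue. So each arc is a line segment. \qed

\medskip
Let $\cL$ be the set of values taken by $\ell(x)$ on $\Lambda$. On each arc $I$, the slopes are either all equal to $1$, or are the two terms of the sequence $a_L^\ell a_R^{p-\ell}$ on either side of $1$. So $\cL=\{\ell,\ell+1\}$ in cases (a) and (b), and $\cL=\{\ell\}$ in case (c).

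\subsection{The width of a tongue}

We treat the family in Theorem \ref{th:tongue} in the coordinates \eqref{eq:nf}, and lift $\theta$ to $\mathbb{R}$. The set $\Lambda$ is a graph and depends upper semi-continuously on the parameters. So $\Lambda$, $g$, and $\rho$ are continuous in the parameters. By \eqref{eq:step}, the mean of $h^+$ along any orbit in $\Lambda$ lies between $\ee/C$ and $C\ee$. Hence
\begin{equation}
2\pi\rho=\phi+O(\ee).
\label{eq:rho}
\end{equation}
We fix a small $\delta$, and then take $\ee_{\max}$ much smaller than $\delta$. For each $\ee$, the value $\rho$ then passes from below $\frac mp$ to above $\frac mp$ as $\phi$ crosses the rectangle. Let $\mathcal D(\theta)=g^p(\theta)-\theta-2\pi m$.

\begin{lemma}
\label{le:mono}
For fixed $\ee$, $\rho$ is non-decreasing in $\phi$. If $\mathcal D\ge0$ everywhere, then $\rho>\frac mp$ at all larger values of $\phi$. If $\mathcal D\le0$ everywhere, then $\rho<\frac mp$ at all smaller values of $\phi$.
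\end{lemma}

\begin{proof}
Let $f$ and $\tilde f$ correspond to $\phi<\tilde\phi$. For $x\in\Lambda$ and $\tilde x\in\tilde\Lambda$, say that $\tilde x$ is {\em ahead} of $x$ if $\tilde x-x$ satisfies $V\le\kappa t$, and {\em strictly ahead} if $V<\kappa t$. By \eqref{eq:nf},
\[
\tilde f(\tilde x)-f(\tilde x)=(\tilde\phi-\phi)\big(\partial_\theta+O(\alpha^2)\big),
\]
and this vector satisfies $V<\kappa t$. So if $\tilde x$ is ahead of $x$, then $\tilde f(\tilde x)$ is strictly ahead of $f(x)$. This follows from Lemma \ref{le:cone}(i) if $t\le\alpha$, and from Lemma \ref{le:cone}(iii) if $t>\alpha$. Thus $\tilde\rho\ge\rho$.

Suppose $\mathcal D\ge0$ for $f$, and suppose for a contradiction that $\tilde\rho=\frac mp$. Let $\tilde x$ be periodic, and let $\theta$ be the largest angle of a point of $\Lambda$ that $\tilde x$ is ahead of. After $p$ iterations, we find that $\tilde x$ is strictly ahead of the point with angle $\theta+\mathcal D(\theta)\ge\theta$. It is then ahead of points with slightly larger angles, which is a contradiction. The last claim is proved in the same way.
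\end{proof}

So each section of the tongue is an interval $[\phi^-(\ee),\phi^+(\ee)]$. In its interior, $\mathcal D$ takes both signs by Lemma \ref{le:mono}, so case (a) occurs. Taking both signs is an open condition in $(\ee,\phi)$ that implies $\rho=\frac mp$. So if $\phi^-<\phi^+$, then at the endpoints $\mathcal D$ has one sign. It is not identically zero, by Lemma \ref{le:mono}, so case (b) occurs. If $\phi^-=\phi^+$, then $\mathcal D$ cannot be positive anywhere, as this would give $\rho\ge\frac mp$ for slightly smaller $\phi$. Similarly it cannot be negative anywhere, so case (c) occurs.

The tongue is closed in the rectangle, and the interiors of its sections are interior to it. Hence $\phi^\pm$ are continuous. They tend to $\frac{2\pi m}p$ by \eqref{eq:rho}.

Each element of $\cL$ remains in $\cL$ under small changes of the parameters within the tongue. So $\cL$ is constant on each section, and is locally constant in $\ee$ wherever the width is positive.

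\subsection{Crossing a shrinking point}

\begin{lemma}
\label{le:cross}
Suppose the tongue has zero width at $(\ee,\phi)$, and $\cL=\{\ell\}$ there. For $\tilde\ee$ near $\ee$, we have $\cL=\{\ell-1,\ell\}$ if $\tilde\ee<\ee$, and $\cL=\{\ell,\ell+1\}$ if $\tilde\ee>\ee$.
\end{lemma}

\begin{proof}
Let $\cX=\cF[\ell,m,p]$, and let $f^\cX$ be the corresponding composition of the affine pieces of $f$. Near $(\ee,\phi)$, the matrix $A_\cX$ has a simple eigenvalue $\Pi$ that equals $1$ at $(\ee,\phi)$. Its other eigenvalues have modulus less than $1$.

Let $\tilde\phi$ be the midpoint of the section at $\tilde\ee\ne\ee$. At $(\tilde\ee,\tilde\phi)$, case (a) or (c) occurs and $\ell\in\cL$. So there is an $\cX$-cycle that avoids $\Sigma$, with initial point $\tilde x_0$. It suffices to show that $\Pi-1$ has the sign of $\tilde\ee-\ee$. This excludes case (c), and shows that the $\cX$-cycle is the stable solution for $\tilde\ee<\ee$ and the saddle for $\tilde\ee>\ee$.

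Take any sequence $\tilde\ee\to\ee$. Along a subsequence, the cycles converge to an $\cX$-cycle $x_0,\ldots,x_{p-1}$ of $f$ in $\Lambda$. Let $\psi_j$ be its forms from Lemma \ref{le:psi}. They are periodic by uniqueness, and $\psi_0A_\cX=\psi_0$. Let $\tau_j$ be the corresponding right eigenvectors. They are not contracted, so they lie in the cone by Lemma \ref{le:cone}, and we scale them to have $t=1$. Write $f_j$ and $A_j$ for the piece of $f$ and the matrix used at $x_j$.

In $(w,y)$-coordinates, $\tau_j=(\ri w_j,0)+O(\alpha)$. When the symbol is $L$, we have $h=O(\alpha^2)$ and $dh(\tau_j)=O(\alpha)$. So in differentiating \eqref{eq:nf} with respect to the parameters, only the factor $\lambda$ contributes at leading order. As vectors at $x_{j+1}$, and up to errors $O(\alpha)$,
\[
\frac{\partial f_j}{\partial\ee}=\partial_r,\qquad\frac{\partial f_j}{\partial\phi}=\partial_\theta,\qquad
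\frac{\partial A_j}{\partial\ee}\tau_j=\partial_\theta,\qquad\frac{\partial A_j}{\partial\phi}\tau_j=-\partial_r .
\]
The logarithmic derivative of the simple eigenvalue $\Pi$ is $\sum_j\psi_{j+1}(dA_j\,\tau_j)/\psi_{j+1}(A_j\tau_j)$. So by Lemma \ref{le:psi},
\begin{equation}
\frac{\partial\Pi}{\partial\ee}=p(1+\cE),\qquad\frac{\partial\Pi}{\partial\phi}=-p(\sigma+\cE).
\label{eq:dPi}
\end{equation}

Since $f^\cX$ has a fixed point and $\psi_0A_\cX=\psi_0$, we have $\psi_0(f^\cX(x)-x)=0$ for all $x$. Thus $\psi_0\big(\tilde f^\cX(\tilde x_0)-f^\cX(\tilde x_0)\big)=0$. To first order in the parameters, the left-hand side is a combination of the terms $\psi_{j+1}(df_j)$ with positive weights. Hence
\[
(\sigma+\cE)(\tilde\ee-\ee)+(1+\cE)(\tilde\phi-\phi)=o\big(|\tilde\ee-\ee|+|\tilde\phi-\phi|\big).
\]
Together with \eqref{eq:dPi}, this gives $\Pi-1=p\big(1+\sigma^2+\cE+o(1)\big)(\tilde\ee-\ee)$. The bound on $\cE$ does not depend on $p$, so the coefficient is positive.
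\end{proof}

\subsection{Proof of Theorem \ref{th:tongue}}

We first consider small $\ee$, with $\frac mp$ fixed. Along any periodic solution in the tongue, $h^+$ sums to $O(p\ee)$. So as $\ee\to0$, any limit of such solutions lies in $h\le0$ and is a periodic solution of the right piece of $f$ with $\lambda=\re^{2\pi\ri m/p}$. It has $y=0$, and its $w$-values form a regular $p$-gon, at most two of whose vertices lie on the line $\RE w=1$. So for small $\ee$, each periodic solution has at most two points in $h\ge0$. It also has at least one point in $h>0$. This excludes case (c), and forces $\cL=\{1,2\}$.

As $\ee$ increases, $\cL$ is constant except where the width is zero. By Lemma \ref{le:cross}, these values of $\ee$ are isolated, and at each of them $\cL$ changes from $\{\ell-1,\ell\}$ to $\{\ell,\ell+1\}$. As $\ell\le p$, there are finitely many. This gives the values $\ee_\ell$, and proves (i) and (ii).

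At $\ee=\ee_{\max}$, the mean of $h^+$ along a periodic solution is at least $\ee_{\max}/C$, while $h\le3\alpha^2$. So the solution has at least $p\,\ee_{\max}/(3C\alpha^2)$ points in $h>0$. Since $\min\cL=K$ at $\ee_{\max}$, the number $K$ is at least a fixed multiple of $p$. \qed

\section{Discussion}
\label{sec:conc}

The coefficient $\eta$ plays the role for \eqref{eq:f} that the first Lyapunov coefficient plays for smooth maps. It is the factor by which a visit to the left half-space multiplies radial displacements. The direct transition to chaos for $\eta<-1$ has no counterpart in the smooth theorem. For $n=2$ the positivity of the exponent reflects expansion of area, as in \cite{Si19}, but for $n\ge3$ it can occur when $A_L$ is stable and singular.

The first return map of \cite{Si26} can have arbitrarily many pieces, and for non-zero determinants no such one-dimensional map is available. Theorem \ref{th:conj} shows that, near the centre bifurcation, the dynamics on the attractor nevertheless needs only two pieces. Each crossing of $\Sigma$ contributes one kink, and all other kinks can be removed. This is why one condition, that the two crossing points lie on one orbit, collapses a tongue to zero width in any dimension.

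Our results are local in $\ee$. They leave out a closed, countable set of rational angles, and we do not treat these resonances. For $-1<\eta<0$ the circle exists, but the convexity argument fails and we do not know how often the circle meets $\Sigma$. It also remains to construct physical measures for $\eta<-1$, and to describe how the circle breaks up at larger $\ee$. For $\delta_L=0$, the numerical results of \cite{Si26} suggest that the sausage strings can end where a piece of the first return map has zero slope. It would be valuable to identify the corresponding boundary for non-zero determinants.

\end{document}
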